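# Bethe-solvable mirror billiards: a converse to Gaudin's theorem and a new solvable family

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which polygonal billiards with δ-function mirrors and Dirichlet or Robin walls have a complete set of Bethe eigenfunctions. No symmetry, rationality of angles or sign of the couplings is assumed. Away from walls, Gaudin's kaleidoscopes are the only junctions of mirrors that do not diffract. At a straight wall, the asymmetric Bethe ansatz misses exactly one infinite series and two sporadic families. The series has mirrors at the angles $j\pi/N$ with strengths proportional to $1/\sin(j\pi/N)$. It yields new exactly solvable compact billiards.

## 1. Introduction

### 1.1 Previous results

Which systems of semitransparent mirrors does the coordinate Bethe ansatz solve?

Gaudin [1] showed that it solves every *kaleidoscope*: an arrangement that is invariant, with its couplings, under reflection in each of its mirrors. See also [2–4], and [5] for completeness on Weyl alcoves. Liu, Qi, Zhang and Chen [6] solved a model outside this class, two particles of mass ratio 3 in a box. Jackson, Perrin, Astrakharchik and Olshanii [7] explained it by the *asymmetric Bethe ansatz*, in which the mirrors of a reflection subgroup become hard walls. This is the largest solvable class known to me. In it, semitransparent mirrors meeting at an angle $\pi/n$, with $n$ odd, must have equal strengths [7, 8].

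Qiu, Guan and Yu [9] expressed consistency in the plane as the Kaleidoscope Yang–Baxter equation. By counting equations, they argued that the box model is not solvable for larger dihedral groups. Wang and Yao [10] determined the algebra generated by the operators in that equation for even order. Yu, Qiu and Cai [11] studied scattering by general intersecting mirrors.

Converse results were known for special configurations, such as three particles on a line [12], and for domains without mirrors [13, 14]. This paper proves a general converse and shows that the known list was incomplete.

### 1.2 Definitions

A *billiard* is a bounded simple polygon $\Omega$ containing finitely many straight segments, called *mirrors*. Across a mirror of real strength $c\ne0$, the wave function $\psi$ is continuous and its normal derivative jumps by $c\psi$. The boundary is divided into finitely many *walls*. A wall is *hard* ($\psi=0$) or *Robin* of real strength $c$ ($\partial_n\psi=\frac c2\psi$, with $n$ the inward normal). The Hamiltonian $H$ is defined by the form
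$$\int_\Omega|\nabla\psi|^2+\sum_{\rm mirrors}c\int|\psi|^2+\sum_{\rm Robin}\frac c2\int|\psi|^2$$
on $H^1$ functions vanishing on the hard walls. It has compact resolvent.

Mirrors and walls form a planar graph, with vertices, edges and cells. A *Bethe function* is, on each cell, a finite sum of terms $p(x)e^{\xi\cdot x}$ with $\xi\in\mathbb C^2$ and $p$ a polynomial. The billiard is *Bethe solvable* if its Bethe eigenfunctions are complete in $L^2$. Equivalently, all its eigenfunctions are Bethe functions.

The local model at a vertex is a *junction*: the plane, or a wedge $0<\vartheta<\omega$, cut into sectors by finitely many mirror rays from the origin. Let $c(\theta)$ be the strength of the ray or Robin wall at angle $\theta$, and zero at all other angles.

A wave $e^{ik'\cdot x}$, $k'\in\mathbb R^2$, in a sector $C$ is *incoming* if $-k'\in\overline C$. A junction is *nondiffractive* if, for almost every $k$ with $-k$ in the junction, there is a solution of energy $|k|^2$ that is a finite sum of such plane waves in each sector and whose only incoming wave is $e^{ik\cdot x}$.

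Give the walls $\vartheta=0,\omega$ signs $\varepsilon,\varepsilon'$, equal to $-1$ for hard and $+1$ for Robin, and put $\eta=\varepsilon\varepsilon'$. A wedge is *admissible* if $\omega=\pi/m$ for an integer $m$ with $\eta^m=1$. The signs then define a character $\chi$ of the group $W$ generated by the wall reflections. We *unfold* $c$ to an even $2\omega$-periodic function. For a junction without walls, $W$ is trivial.

A *Gaudin star* is a junction without walls for which $c$ is supported in some $\theta_0+\frac\pi N\mathbb Z$ and has periods $\pi$ and $2\pi/N$. A junction is *kaleidoscopic* if it is a Gaudin star, or an admissible wedge that unfolds to one after suitable strengths are assigned to its hard walls. These are the junctions covered by [1] and [7].

### 1.3 New results

**Theorem A.** *A junction without walls is nondiffractive if and only if it is a Gaudin star.*

**Theorem B.** *A half-plane junction is nondiffractive if and only if it is kaleidoscopic or is one of the following. In each case the rays are at the angles $j\pi/N$, with strengths $c_j=c_{N-j}$.*

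- *$\mathsf S_N$, $N\ge5$: the wall is hard and*
$$c_j=\frac{\kappa}{\sin(j\pi/N)}\qquad(0<j<N),$$
*except that for even $N$ the central strength $c_{N/2}$ is arbitrary.*
- *$\mathsf R_6$: the wall is Robin, $N=6$, $c_0=c_2=b$, $c_1=-\sqrt3\,b$, and $c_3$ is arbitrary.*
- *$\mathsf R_8$: the wall is Robin, $N=8$, $c_0=c_2=c_4=b$, $c_1=-2b\cos\frac\pi8$ and $c_3=-2b\sin\frac\pi8$.*

For nonzero $\kappa$ and $b$ these are not kaleidoscopic, unless $N=6$ and $c_3=c_1$. For instance, in $\mathsf S_5$ two mirrors meet at the angle $\pi/5$ with strengths in the golden ratio.

**Theorem C.** *For a billiard, the following are equivalent.*

1. *It is Bethe solvable.*
2. *Each of its junctions is nondiffractive.*
3. *$\Omega$ is a rectangle or a triangle with angles $(\frac\pi3,\frac\pi3,\frac\pi3)$, $(\frac\pi2,\frac\pi4,\frac\pi4)$ or $(\frac\pi2,\frac\pi3,\frac\pi6)$. For $N=4$ or $N=6$, all angles between edges are multiples of $\pi/N$. Each junction is kaleidoscopic, or is $\mathsf S_6$ or $\mathsf R_6$, or is half of one of these two, with the central ray as a Robin wall.*

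*In that case $H$ has an orthonormal eigenbasis in which the exponents $\xi$ of each function lie in one orbit of the dihedral group of order $2N$. Polynomial factors can occur only if this orbit has fewer than $2N$ points.*

**Corollary D.** *Take a locally finite arrangement of affine hyperplanes in $\mathbb R^d$ with nonzero real strengths, and fix a chamber. The following are equivalent.*

1. *Almost every plane wave on that chamber continues to a solution that is a finite sum of plane waves on every chamber.*
2. *The arrangement is an orthogonal product of a kaleidoscope and arbitrary one-dimensional systems.*

**Examples.** The following are consequences of Theorem C, by inspection of the junctions. The first two lie outside the asymmetric Bethe ansatz for generic parameters.

- Take a hard-walled equilateral triangle. Give the sides of its medial triangle strength $b$. From the midpoint of one side, drop perpendiculars of strength $\sqrt3\,b$ to the other two sides. This billiard is Bethe solvable.
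- Take $[0,3]\times[0,\sqrt3]$ with hard horizontal sides and two arbitrary Robin strengths on the vertical sides. Give the diagonal from $(0,0)$ strength $\sqrt3\,b$. Give the zigzag through $(0,0),(1,\sqrt3),(2,0),(3,\sqrt3)$ strength $b$. This billiard is Bethe solvable.
- Two particles in a hard-wall box with a nonzero δ-interaction form a rectangle with a diagonal mirror of slope $\sqrt{m_2/m_1}$. They are Bethe solvable if and only if $m_2/m_1\in\{\frac13,1,3\}$.

I do not classify isolated wedges with $\omega<\pi$ and noncrystallographic angles. By Theorem C, they never occur in a solvable billiard.

Section 2 constructs the solutions. Sections 3–5 derive and solve necessary conditions. Section 6 connects these conditions with completeness.

## 2. Construction of the solutions

We use the classical Yang–Baxter relations for reflection groups ([15] and [1, Ch. 5]; they are the braid relations for the intertwiners of a graded Hecke algebra [16]).

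**Fact.** Let $\mathcal W$ be a finite reflection group with simple roots $\beta_j$ and simple reflections $\sigma_j$. Let $\kappa_j$ be numbers that agree on conjugate reflections. There are rational functions $Y_w(\lambda)$, with values in $\mathbb C[\mathcal W]$, such that $Y_1=1$ and
$$Y_{vw}(\lambda)=Y_v(w\lambda)Y_w(\lambda),\qquad Y_{\sigma_j}(\lambda)=\frac{\beta_j(\lambda)\sigma_j+\kappa_j}{\beta_j(\lambda)+\kappa_j}.$$

The new solutions come from restricting this identity for the symmetric group $\mathfrak S_N$ to its Coxeter plane [17].

**Proposition 1.** *Kaleidoscopic junctions, $\mathsf S_N$, $\mathsf R_6$, $\mathsf R_8$, and the halves in Theorem C are nondiffractive.*

*Proof.* **Folding.** Suppose that all rays are at multiples of $\alpha=\pi/N$, with $N\ge2$ and zero strengths allowed. Fold all sectors onto $C=\{0<\vartheta<\alpha\}$. A wave function becomes a vector function on $C$, with one component for each sector. Even rays fold onto $\vartheta=0$ and odd rays onto $\vartheta=\alpha$. For $p=0,1$, let $s_p$ and $n_p$ be the reflections and inward unit normals of these two sides, and put $u_p(\xi)=2\xi\cdot n_p$.

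Consider $\sum_\xi A(\xi)e^{\xi\cdot x}$, summed over a generic orbit of $\langle s_0,s_1\rangle$ in $i\mathbb R^2$. The mirror and wall conditions read
$$A(s_p\xi)=-R_p(u_p(\xi))A(\xi).$$
Here $R_p(u)$ is block diagonal, with one block for each ray of parity $p$. On the two sectors adjacent to mirror $j$, the block is
$$\frac{u\tau+c_j}{u+c_j},\qquad \tau=\begin{pmatrix}0&-1\\-1&0\end{pmatrix}.$$
At a hard wall it is $1$. At a Robin wall it is $(c-u)/(c+u)$.

Exactly one point of the orbit is incoming in $C$. It therefore suffices to prove:

(Y) The product of the $2N$ matrices $R_p$ along the closed path $\xi,\ s_0\xi,\ s_1s_0\xi,\dots$ is the identity.

Indeed, (Y) lets us prescribe the incoming vector $A(\xi)$ freely.

**Kaleidoscopic junctions.** For a Gaudin star, (Y) is the Fact for the dihedral group, in its regular representation twisted by the sign character. If $\psi$ is a scattering state of the star, then $\sum_{w\in W}\chi(w)\psi(wx)$ is one for the corresponding wedge. The same symmetrization gives the halves of $\mathsf S_6$ and $\mathsf R_6$, once those junctions are treated.

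**The series $\mathsf S_N$.** On $\mathbb C^N$, let $\sigma_j$ act by $\tau$ on coordinates $j,j+1$ and trivially on the others. Conjugation by $\operatorname{diag}((-1)^j)$ shows that this is a representation of $\mathfrak S_N$. Put $\beta_j(\lambda)=\lambda_j-\lambda_{j+1}$ and $t_p=\prod_{j\equiv p\ (2)}\sigma_j$. Define $\lambda(\xi)$, with coordinate sum zero, by
$$\beta_j(\lambda(\xi))=\sin(j\alpha)\,u_{j\bmod2}(\xi).$$

We claim that
$$t_p\lambda(\xi)=\lambda(s_p\xi).\tag{1}$$
For $j\equiv p$, both sides change the sign of $\beta_j$. For $j\not\equiv p$, the value of $\beta_j$ on the left side is
$$\sin(j\alpha)\,u_{1-p}+[\sin(j-1)\alpha+\sin(j+1)\alpha]\,u_p=\sin(j\alpha)\,(u_{1-p}+2\cos\alpha\;u_p).$$
This is also its value on the right side, because $n_0\cdot n_1=-\cos\alpha$.

Take all $\kappa_j=\kappa$. Since $c_j=\kappa/\sin j\alpha$, we have
$$Y_{t_p}(\lambda(\xi))=R_p(u_p(\xi)).\tag{2}$$
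The permutation $t_1t_0$ is an $N$-cycle. By (1) and (2), the product in (Y) is $Y_{(t_1t_0)^N}=1$.

If $N=2n$, then $\lambda(\xi)$ lies in the subspace $\lambda_{N+1-j}=-\lambda_j$. The hyperoctahedral group acts there as a reflection group. Its simple reflections are $\sigma_j\sigma_{N-j}$ for $j<n$, and $\sigma_n$; its simple roots are $\beta_1,\dots,\beta_n$. It contains $t_0$ and $t_1$. In this group $\sigma_n$ is not conjugate to the other generators, so we may take $\kappa_n=c_n$ arbitrary. Equations (1) and (2) still hold, and give (Y).

**The junctions $\mathsf R_6$ and $\mathsf R_8$.** All even rays, including the walls, have strength $b$. Make the walls hard and give the even mirrors strength $-b$. The result is $\mathsf S_6$ or $\mathsf S_8$; call its matrices $R'_p$. With $D=\operatorname{diag}(1,1,-1,-1,1,1,\dots)$,
$$DR_1(u)D=R_1'(u),\qquad DR_0(u)D=\frac{b-u}{b+u}\,R_0'(u).$$
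Since $(s_1s_0)^{N/2}=-1$, the arguments of $R_0$ in (Y) come in pairs $\pm u$. The scalar factors cancel, and (Y) follows. ∎

## 3. The obstruction

### 3.1 Formal solutions

Use coordinates $(t,y)$ along the ray at angle $\theta$ and along its counterclockwise normal. Following [2, 4], put
$$(I_\theta f)(t,y)=\tfrac12\int_{-y}^yf(t,y')\,dy'.$$
This operator commutes with $\Delta$ and raises polynomial degree by one. It satisfies $I_\theta^2=0$ and $I_{\theta+\pi}=-I_\theta$. On $y=0$ we have $I_\theta f=0$ and $\partial_yI_\theta f=f$.

By uniqueness for the Cauchy problem, entire solutions $f_-,f_+$ of $(\Delta+E)f=0$ on the clockwise and counterclockwise sides of the ray satisfy the mirror condition exactly when
$$f_+=(1+c(\theta)I_\theta)f_-.\tag{3}$$
The same rule expresses a wall condition, if the missing function is defined as the reflection of the other one times the sign of the wall.

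Assign a formal power series to each sector, and impose (3) on all rays and walls. Such an assignment is determined by its series on the first sector. Let $\mathcal T$ be the space of these series. It is independent of $E$, invariant under $\Delta$, and closed under formal limits. A Bethe solution of any energy gives an element of $\mathcal T$.

For the plane or an admissible wedge, let $\mathcal P^\chi$ be the space of polynomials with $p\circ w=\chi(w)p$ for all $w\in W$. The lowest homogeneous term of an element of $\mathcal T$ lies in $\mathcal P^\chi$.

Call a junction **unobstructed** if it is the plane or an admissible wedge, and every nonzero homogeneous element of $\mathcal P^\chi$ occurs as such a lowest term.

Let
$$P=\prod_\theta(1+c(\theta)I_\theta)$$
be the product over all rays of the unfolded junction, counterclockwise from the first sector, with later factors on the left. Rule (3) is covariant under reflections. Extending an assignment by $\chi$ therefore gives
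$$Pf=f\qquad(f\in\mathcal T).\tag{4}$$
Without walls, being unobstructed means that $P=1$. This is the Kaleidoscope Yang–Baxter equation of [9, 10], for arbitrary angles and strengths.

**Proposition 2.** *A nondiffractive junction is unobstructed.*

*Proof.* Add rays of strength zero so that all sectors have angle less than $\pi$. For almost every direction $\hat k$, scattering states $\psi$ exist along a sequence $|k|\to\infty$. A ray with reflection $s$ couples a wave $k'$ only to $sk'$. We may thus discard all waves outside the orbit of $k$ under the countable group generated by these reflections. For generic $\hat k$, this orbit is free and contains no vector parallel to a ray.

We trace waves backwards, as in [11, 12]. Let $A_C(k')$ be the amplitude of $k'$ in $C$. If this wave is not incoming, the backward half-line from a generic point of $C$ leaves $C$ through a ray. At a mirror with neighbouring sector $C'$,
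$$A_C(k')=\mathsf t\,A_{C'}(k')+(\mathsf t-1)A_C(sk'),\qquad \mathsf t=\frac{2iq}{2iq-c},$$
where $q=|k'\cdot n|$ and $n$ is the unit normal. At a hard wall $A_C(k')=-A_C(sk')$, and at a Robin wall $A_C(k')=(2\mathsf t-1)A_C(sk')$.

Iterate along the resulting broken half-lines. Each straightens to a half-line missing the origin, so it sweeps a total angle less than $\pi$. It therefore meets a bounded number of rays and ends in an incoming wave. Hence the directions of the waves present lie in a finite set independent of $|k|$. All amplitudes converge as $|k|\to\infty$, since each $\mathsf t\to1$.

The limit of $\psi(x/|k|)$ satisfies the conditions with all strengths zero. It is thus a single finite sum $F$ of plane waves, with only one incoming wave. Without walls, $F=e^{i\hat k\cdot x}$.

In a wedge, $F$ is even or odd in each wall, according to its sign. So the wall reflections generate a finite group, of order $2m$ say, and the signs define a character. Then $\omega=l\pi/m$ for an integer $l$, and each orbit of wave vectors contains $l$ incoming waves. Hence $l=1$, and there is only one orbit. In all cases,
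$$F=\sum_{w\in W}\chi(w)e^{i\hat k\cdot wx}.$$

Truncate power series at a fixed degree. As $h\to0$, the space $\{f(hx):f\in\mathcal T\}$ converges to the span of the lowest terms of $\mathcal T$; this is seen from a basis adapted to the order of vanishing. So every nonzero homogeneous part of $F$ is a lowest term. As $\hat k$ varies, these parts span $\mathcal P^\chi$. ∎

### 3.2 Two necessary conditions

For an admissible wedge, put
$$G(\theta,\delta)=\sum_{l=0}^{m-1}\eta^l\,\frac{c(\theta+l\omega)}{|\sin(\delta+l\omega)|}.$$

**Proposition 3.** *At an unobstructed junction, $c(\theta+\pi)=c(\theta)$. Without walls,*
$$c(\theta)\,[c(\theta+\delta)-c(\theta-\delta)]=0\quad\text{for all }\theta,\delta.\tag{5}$$
*In a wedge, for all $\theta,\delta\notin\omega\mathbb Z$,*
$$[c(\theta+\delta)-c(\theta-\delta)]\,[G(\theta,\delta)+\varepsilon G(\delta,\theta)]=0.\tag{6}$$

*Proof.* Write $P=1+P_1+P_2+\cdots$, where $P_j$ raises degree by $j$. Put $e_\phi(x)=\exp(x_1\cos\phi+x_2\sin\phi)$. Then
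$$I_\theta e_\phi=\frac{e_\phi-e_{2\theta-\phi}}{2\sin(\phi-\theta)}.$$
Let $F_\phi=e_\phi$ if there are no walls, and otherwise
$$F_\phi=\sum_{l=0}^{m-1}\eta^l\,(e_{\phi+2l\omega}+\varepsilon e_{-\phi-2l\omega}).$$
The homogeneous parts of $F_\phi$ lie in $\mathcal P^\chi$. We compare coefficients of distinct exponentials for generic $\phi$.

**First order.** By (4), $P_1$ kills $\mathcal P^\chi$, and hence $F_\phi$. Put $\tilde c(\theta)=c(\theta)-c(\theta+\pi)$, so that $P_1=\sum_{\theta\bmod\pi}\tilde c(\theta)I_\theta$. Without walls, the coefficient of $e_{2\theta-\phi}$ gives $\tilde c=0$.

In a wedge, for $\theta\notin\omega\mathbb Z$, the coefficient of $e_{2\theta-\phi}$ in $2P_1F_\phi$ is
$$-\sum_l\frac{\eta^l\,\tilde c(\theta+l\omega)}{\sin(\phi-\theta+l\omega)}.$$
The poles are distinct, so $\tilde c(\theta)=0$. On $\omega\mathbb Z$, the function $\tilde c$ vanishes automatically unless $m$ is odd and both walls are Robin. In that case the coefficient of $e_{-\phi}$ is $-2\sum_l\tilde c(l\omega)/\sin(\phi+l\omega)$. So $\tilde c=0$ in all cases.

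**Second order.** Now $P_1=0$, so (4) shows that $P_2$ kills $\mathcal P^\chi$, and hence $F_\phi$. Expanding $P$ with $I_{\theta+\pi}=-I_\theta$ and $I_\theta^2=0$ gives
$$P_2=\sum_{\theta\bmod\pi}\ \sum_{0<\delta<\pi}c(\theta)c(\theta+\delta)\,I_{\theta+\delta}I_\theta .$$
Moreover,
$$4I_{\theta+\delta}I_\theta e_\phi=\frac{e_\phi-e_{2\theta+2\delta-\phi}}{\sin(\phi-\theta)\sin(\phi-\theta-\delta)}+\frac{e_{2\theta-\phi}-e_{\phi+2\delta}}{\sin(\phi-\theta)\sin(\phi-\theta+\delta)}.$$
The terms in $e_\phi$ cancel under $(\theta,\delta)\mapsto(\theta+\delta,\pi-\delta)$. Define a finitely supported function on $(\mathbb R/\pi\mathbb Z)^2$ by
$$B(\theta,\delta)=\frac{c(\theta)[c(\theta+\delta)-c(\theta-\delta)]}{|\sin\delta|},\qquad B(\theta,0)=0.$$
It is odd in $\delta$, so $\sum_\delta B(\theta,\delta)=0$. Apply the identity
$$\frac1{\sin a\,\sin(a+\delta)}=\frac{\cot a-\cot(a+\delta)}{\sin\delta}$$
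and shift $\theta$ to collect terms. The result is
$$4P_2e_\phi=\sum_{\theta,\delta\bmod\pi}B(\theta,\delta)\cot(\phi-\theta+\delta)\,(e_{\phi+2\delta}-e_{2\theta-\phi}).$$

For fixed $\delta$, the cotangents have distinct poles. Without walls this gives $B=0$, which is (5). In a wedge, the coefficient of $\cot(\phi-\theta+\delta)\,e_{\phi+2\delta}$ in $4P_2F_\phi$ is
$$\sum_l\eta^l\big[B(\theta+l\omega,\delta-l\omega)+\varepsilon B(\delta-l\omega,\theta+l\omega)\big].$$
Since $c$ is even and $2\omega$-periodic, this equals the left side of (6). ∎

## 4. Proofs of Theorems A and B and Corollary D

Proposition 1 gives sufficiency in both theorems. By Proposition 2, it remains to show that every *unobstructed* junction in the plane or half-plane is on the stated list.

### Theorem A

By Proposition 3, the rays form full lines, and reflection in any of these lines preserves the strengths. A finite set of concurrent lines with this property is equally spaced, and its strengths repeat with period two. This is a Gaudin star. ∎

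### Theorem B

Here $m=1$, and $c$ is even and $\pi$-periodic. With $g(\theta)=c(\theta)|\sin\theta|$, equation (6) becomes
$$[c(\theta+\delta)-c(\theta-\delta)]\,[g(\theta)+\varepsilon g(\delta)]=0.\tag{7}$$
This also holds if $\theta$ or $\delta$ lies in $\pi\mathbb Z$, since the first factor then vanishes.

Let $S=\{g\neq0\}$. If $S\subset\frac\pi2+\pi\mathbb Z$, the junction is kaleidoscopic. Otherwise let $\alpha<\pi/2$ be the least positive element of $S$.

**Gap bound.** Distinct elements of $S$ differ by at least $\alpha$. To see this, suppose $\theta,\theta+\delta\in S$ with $\theta>0$ and $0<\delta<\alpha$. Then $g(\delta)=0$, so (7) gives $c(\theta-\delta)\ne0$. Also $\theta-\delta\notin\pi\mathbb Z$, because $\delta\notin S$. Thus $\theta-\delta\in S$. Repeating this produces an element of $S$ in $[0,\alpha)$, a contradiction.

Write $c_j=c(j\alpha)$ and $g_j=g(j\alpha)$. "The pair $(i,j)$" will mean (7) at $(i\alpha,j\alpha)$. We also use
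$$\sin^2(j+1)\alpha-\sin^2(j-1)\alpha=\sin2j\alpha\,\sin2\alpha.\tag{8}$$

**Case 1: $3\alpha\ge\pi$ or $c_3=c_1$.** We claim that $c_j$ depends only on the parity of $j$ for $0<j\alpha<\pi$. Otherwise take the least $j$ in this range with $j\ge3$ and $c_j\neq c_{j-2}$. Then $j\ge4$. The pair $(j-1,1)$ gives $|g_{j-1}|=|g_1|$. Since $\sin(j-1)\alpha>\sin\alpha$, we get $|c_{j-1}|<|c_1|$. So $j$ is odd and $|c_2|<|c_1|$.

Now $c_j\ne c_{j-4}$, so the pair $(j-2,2)$ gives $|c_1|\sin(j-2)\alpha=|c_2|\sin2\alpha$. This is impossible, since $\sin(j-2)\alpha>\sin2\alpha$. The claim follows.

Let $j$ be the largest odd integer with $j\alpha<\pi$. Then $j\alpha\in S$, and the element $\pi-\alpha$ of $S$ lies in $[j\alpha,(j+1)\alpha]$. The gap bound gives $\pi=N\alpha$ for an integer $N$, and $S\subset\alpha\mathbb Z$. If $N$ is odd, then $c_2=c_{N-1}=c_1$. For a Robin wall, the pair $(1,1)$ gives $c_0=c_2$. To a hard wall we assign this value. The junction is kaleidoscopic.

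In the remaining cases, $3\alpha<\pi$ and $c_3\ne c_1$. The pair $(2,1)$ then gives $g_2=-\varepsilon g_1\ne0$.

**Case 2: hard wall.** Let $j\ge3$ be least with $g_j\ne g_1$. As $S$ misses $(\pi-\alpha,\pi+\alpha)$, this $j$ exists and $j\alpha\le\pi$. If $j\alpha$ is $\pi$ or $\pi/2$, then symmetry and the gap bound give $\mathsf S_N$.

Suppose it is neither. The pairs $(j,i)$ give
$$c_{j+i}=c_{j-i}\qquad(1\le i<j).$$
By (8), $g_{j+1}\ne g_{j-1}=g_1$. The pairs $(j+1,1)$ and $(j+1,2)$ therefore give $c_{j+2}=c_j$ and $c_{j+3}=c_{j-1}$.

If $j=3$, then $c_3=c_5=c_1$, a contradiction. If $j\ge4$, then $c_{j-3}=c_{j-1}$. Also $g_{j-3}=g_{j-1}\neq0$, so (8) forces $(j-2)\alpha=\pi/2$. For $j=4$ this means $j\alpha=\pi$. For $j\ge5$, symmetry gives $g_j=g_{j-4}=g_1$. Both are contradictions.

**Case 3: Robin wall.** Here $g_2=-g_1$. The pairs $(1,1)$ and $(2,2)$ give $c_0=c_2=c_4=:b\ne0$. If $\alpha=\pi/6$, the gap bound gives $\mathsf R_6$.

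Otherwise (8) gives $g_4\ne g_2$, and we obtain in turn:

- $c_5=c_3$, from the pair $(4,1)$;
- $g_3=-g_2$, from $(3,2)$;
- $c_7=c_1$, from $(4,3)$;
- $g_5=-g_2$, from $(5,2)$.

Thus $c_5=c_3$ and $g_5=g_3\neq0$, so $\sin8\alpha=0$ by (8). We have $\alpha<\pi/3$, and $\alpha\neq\pi/4$ because $c_3\ne c_1$. Hence $\alpha=\pi/8$. The gap bound and the relations $g_1=g_3=-g_2$ give $\mathsf R_8$. ∎

### Corollary D

Rule (3) holds in any dimension. Statement 1 says that transport along every closed sequence of adjacent chambers fixes almost all plane waves, or equivalently all polynomials. Such loops are generated by loops around faces of codimension two. So statement 1 says that $P=1$ for the transverse junction at every such face. By Propositions 1 and 2 and the proof of Theorem A, this is equivalent to:

(∗) If mirrors $M$ and $K$ intersect, then the reflection $s_MK$ is a mirror with the strength of $K$.

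Statement 2 clearly implies (∗). Conversely, assume (∗). Suppose that $M$ meets some mirror $K$ obliquely, and let $M'$ be a mirror parallel to $M$. Then $K'=s_KM'$ is a mirror that meets both $M$ and $K$. By (∗),
$$s_MM'=s_{s_MK}(s_MK')$$
is a mirror with the strength of $M'$. So $s_M$ preserves the whole weighted arrangement.

The mirrors that meet another mirror obliquely therefore form a kaleidoscope. Each remaining mirror is parallel or perpendicular to every mirror. The parallel classes of these remaining mirrors are the one-dimensional factors. ∎

## 5. The geometry of unobstructed billiards

**Lemma 4.** *In an unobstructed wedge, all mirror angles lie in $\pi\mathbb Q$.*

*Proof.* Otherwise choose a $\mathbb Q$-linear map $\ell:\mathbb R\to\mathbb Q$ with $\ell(\pi)=0$ that does not vanish on the support of $c$. Let $\theta$ maximize $\ell$ on this support. Since $c$ is even, $\ell(\theta)>0$.

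For $\delta\in2\theta+\omega\mathbb Z$, maximality gives $c(\theta+\delta)=0$ and $G(\delta,\theta)=0$. So (6) reads
$$c(\theta-\delta)\,G(\theta,\delta)=0.$$
In particular, $G(\theta,2\theta)=0$. If $m$ is odd, then $\eta=1$ and $c$ has period $\omega$, so this is impossible.

If $m$ is even, then
$$G(\theta,\delta)=c(\theta)h(\delta)+\eta\,c(\theta+\omega)h(\delta+\omega),\qquad h(\delta)=\sum_{l=0}^{m/2-1}\frac1{|\sin(\delta+2l\omega)|}.$$
Hence $c(\theta+\omega)\ne0$, and therefore $G(\theta,2\theta+\omega)=0$ as well. The two equations force $h(2\theta)=h(2\theta+\omega)$. But $h$ is even, $2\omega$-periodic and strictly convex on $(0,2\omega)$. So $2\theta+\omega\equiv\pm2\theta\pmod{2\omega}$, which contradicts $\ell(\theta)>0$. ∎

**Proposition 5.** *If all junctions of a billiard are unobstructed, then statement 3 of Theorem C holds.*

*Proof.* The corners have angles $\pi/m_i$ with $\sum(1-1/m_i)=2$. This gives the four listed shapes. Reflections in the sides tile the plane, with a translation lattice $\Lambda$.

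Unfold the mirrors. Since $c(\theta+\pi)=c(\theta)$ at every vertex, each unfolded mirror continues to a full line. There are finitely many edges modulo $\Lambda$, so every mirror line and wall line is parallel to a vector of $\Lambda$. Take one side of $\Omega$ to be horizontal. Every mirror line crosses a wall line, so by Lemma 4 its direction $\theta$ lies in $\pi\mathbb Q$.

**Directions in a triangle.** The lattice is invariant under a rotation of order 4 or 3. So $e^{2i\theta}$ lies in $\mathbb Q(i)$ or $\mathbb Q(\sqrt{-3})$. Since it is a root of unity, $\theta$ is a multiple of $\pi/4$ or of $\pi/6$, respectively.

**Directions in a rectangle.** All slopes lie in $a\mathbb Q\cup\{\infty\}$, where $a$ is the ratio of the sides. Let $\theta\notin\frac\pi4\mathbb Z$ be a mirror direction. Apply (6) with $\delta=2\theta$ at a point where this mirror line meets a horizontal wall line. There $m\le2$. We find that $c$ is nonzero at one of
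$$\theta+\tfrac\pi2,\qquad2\theta,\qquad2\theta+\tfrac\pi2,\qquad3\theta,$$
since otherwise the left side of (6) is $-c(\theta)^2/|\sin2\theta|$.

With $v=\tan^2\theta$, the ratios of these four slopes to $\tan\theta$ are
$$-\frac1v,\qquad\frac2{1-v},\qquad\frac{v-1}{2v},\qquad\frac{3-v}{1-3v}.$$
One of them lies in $\mathbb Q\cup\{\infty\}$, so $v\in\mathbb Q$. Then $2\cos2\theta$ is a rational algebraic integer, and so $\theta\in\frac\pi6\mathbb Z$. Finally, $a\mathbb Q$ cannot contain both $1$ and $\sqrt3$.

Thus all directions are multiples of $\pi/N$, with $N=4$ or $N=6$. Junctions without walls and half-plane junctions are covered by Section 4.

**Corners.** Write $c_j=c(j\pi/N)$. If $m\ge3$, the periods $\pi$ and $2\pi/m$ imply the period $2\pi/N$, so the corner is kaleidoscopic. Let $m=2$.

For $N=4$, the corner is kaleidoscopic if one wall is hard. If both are Robin, (6) at $\theta=\delta=\pi/4$ gives $c_1(c_2-c_0)=0$, and it is again kaleidoscopic.

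For $N=6$ with two hard walls, assign $c_0=c_2$ and $c_3=c_1$. Otherwise we may suppose that the wall at $\pi/2$ is Robin. Then (6) at $(\pi/3,\pi/6)$ gives
$$(c_3-c_1)(c_1+\varepsilon\sqrt3\,c_2)=0.$$
If the other wall is hard, the corner is therefore kaleidoscopic or half of $\mathsf S_6$. If it is Robin, exchanging the walls also gives
$$(c_0-c_2)(c_2+\sqrt3\,c_1)=0.$$
If both first factors vanish, the corner is kaleidoscopic. If both second factors vanish, then $c_1=c_2=0$, and it is again kaleidoscopic. The two mixed cases give half of $\mathsf R_6$. ∎

## 6. Completeness, and the proof of Theorem C

### 6.1 Expansions at a vertex

Let $X=\bigcap_j\operatorname{dom}H^j$, with its Fréchet topology. The span $U$ of the eigenfunctions is dense in $X$. Also, $X$ contains all smooth functions with compact support in the open cells.

Fix a vertex, with polar coordinates $(r,\vartheta)$, and let $J_\rho$ be its neighbourhood $r<\rho$. Write $\mathcal H$ for the local operator, with its edge conditions understood weakly. Let $X_\rho$ be the Fréchet space of $u$ with $\mathcal H^ju\in H^1(J_\rho)$ for all $j\ge0$. Let $\zeta$ be a radial cutoff supported in $r<\rho$ and equal to 1 for $r\le\rho/2$. We have
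$$r^2\mathcal H=L+rV,\qquad L=-(r\partial_r)^2-\partial_\vartheta^2,$$
where $V$ is a finite sum of point masses in $\vartheta$.

Let $\Phi$ denote an eigenfunction of $-\partial_\vartheta^2$. We impose Dirichlet conditions at hard walls, Neumann conditions at Robin walls, and periodicity if there are no walls. If the eigenvalue is $\nu^2$, call $\nu\ge0$ an *exponent*. In a wedge, all exponents are integers exactly when the wedge is admissible. For the plane or an admissible wedge, the functions $r^{\nu+2a}\Phi$, $a=0,1,\dots$, span $\mathcal P^\chi$.

On the cylinder with coordinates $(\log r,\vartheta)$, let $K_0$ be the space of $H^1$ functions vanishing on the hard walls, and let $K_0'$ be its dual. Put $K_\mu=r^\mu K_0$ and $K'_\mu=r^\mu K'_0$. By the trace theorem, $V:K_\mu\to K'_\mu$ is bounded. Call $\mu$ *generic* if no $|\mu+j|$, $j\in\mathbb Z$, is an exponent.

We use two standard facts from Kondrat'ev's theory [18]. For $L$, they follow by Fourier transformation in $\log r$ and expansion in the $\Phi$.

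**(K1)** For generic $\mu$, the map $L:K_\mu\to K'_\mu$ is an isomorphism.

**(K2)** Let $\mu<\mu'$ be generic, $v\in K_\mu$ and $Lv\in K'_{\mu'}$. Then $v=h+v'$ with $v'\in K_{\mu'}$. Here $h$ is a combination of the functions $r^{\pm\nu}\Phi$ with $\mu<\pm\nu<\mu'$, including $\log r$ when $\nu=0$. Both parts depend continuously on $(v,Lv)$.

Fix a generic $\mu_0<0$ such that $|\mu_0|$ is smaller than every positive exponent.

**Lemma 6.**

(i) *Each $u\in X_\rho$ has a unique expansion in terms $r^\lambda(\log r)^i\Psi(\vartheta)$ with $\lambda\ge0$, in the following sense. For $\mu\in\mu_0+\mathbb Z_{\ge0}$, the sum $T_\mu u$ of the terms with $\lambda<\mu$ satisfies $\zeta(u-T_\mu u)\in K_\mu$. The map $T_\mu$ is continuous and has finite rank.*

(ii) *For every $\Phi$ and every integer $a\ge0$, some $u\in X$ has leading term $r^{\nu+2a}\Phi$.*

*Proof.* (i) Uniqueness holds because no nonzero finite sum of terms with $\lambda<\mu$ lies in $K_\mu$ near the origin. We prove existence, together with continuity of the remainder, by induction on $\mu$. For $\mu=\mu_0$, take $T_\mu=0$ and use the Sobolev and Hölder inequalities.

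For the step, insert the expansions of $u$ and $\mathcal Hu$ into
$$Lu=r^2\mathcal Hu-rVu.$$
Near the origin, the right side is $F+F'$, where $F'\in K'_{\mu+1}$ and $F$ lies in a fixed finite-dimensional space of power-logarithmic sums. Solve $Lw=F$ by such a sum, linearly in $F$. This is done by expanding in the $\Phi$; a resonant term costs one more logarithm. Then apply (K2) to $\zeta(u-w)$, with the weights $\mu_0$ and $\mu+1$.

(ii) Fix $z$ with $H+z\ge1$. Choose nonzero multiples $p_j$ of $r^{\nu+2j}\Phi$ with $-\Delta p_j=p_{j-1}$, where $p_{-1}=0$. Choose $0<\gamma<1$ such that $\nu+\gamma$ is generic. Starting from $v_{-1}=0$, solve
$$\big(L+\mathbf 1_{r<\rho}(rV+zr^2)\big)v_j=\mathbf 1_{r<\rho}\big(r^2v_{j-1}-(rV+zr^2)p_j\big)$$
in $K_{\nu+2j+\gamma}$, for $0\le j\le a$. This is possible for small $\rho$ by (K1), since the perturbation of $L$ has norm $O(\rho)$.

Then $u_j=p_j+v_j$ has leading term $p_j$ and satisfies $(\mathcal H+z)u_j=u_{j-1}$ on $J_\rho$. The equation holds across the origin, because $u_j\in H^1$ and a point has zero capacity. So $u_j\in X_\rho$.

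We show by induction that $u_j$ is a limit in $X_{\rho/2}$ of elements of $X$. Let $F_n\in X$ converge to $u_{j-1}$ there. Since $\zeta$ is radial, $\zeta u_j\in\operatorname{dom}H$. The function $F=(H+z)\zeta u_j$ equals $u_{j-1}$ on $J_{\rho/2}$. Choose smooth $F_n'$, compactly supported in the open cells outside $\overline{J_{\rho/2}}$, such that $F_n+F_n'\to F$ in $L^2(\Omega)$.

The functions $(H+z)^{-1}(F_n+F_n')$ lie in $X$ and converge to $\zeta u_j$ in $H^1$. On $J_{\rho/2}$, the operator $\mathcal H+z$ maps them to $F_n$. So they converge to $u_j$ in $X_{\rho/2}$.

Finally, $T_\mu X$ is finite-dimensional and hence closed. It therefore contains $T_\mu u_a$. Take $\mu>\nu+2a$. ∎

**Proposition 7.** *In a Bethe-solvable billiard, every junction is unobstructed.*

*Proof.* Since $U$ is dense and $T_\mu$ is continuous of finite rank, $T_\mu U=T_\mu X$. So each $r^{\nu+2a}\Phi$ is the leading term of a finite sum of Bethe eigenfunctions. On each sector, the expansion of such a sum is its Taylor series. On the first sector this series belongs to $\mathcal T$. Hence every exponent is an integer, and each $r^{\nu+2a}\Phi$ is a lowest term of $\mathcal T$. ∎

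### 6.2 Sufficiency

**Proposition 8.** *If every junction is unobstructed, then the billiard has an eigenbasis of the form stated in Theorem C.*

*Proof.* **Step 1: eigenfunctions are smooth on each closed sector.** Let $H\psi=E\psi$, and fix a vertex.

For each harmonic polynomial $h=r^\nu\Phi$, there is an $f^h\in\mathcal T$ with lowest term $h$ and $(\Delta+E)f^h=0$. To construct it, start with any $f\in\mathcal T$ having lowest term $h$. If $(\Delta+E)f\neq0$, its lowest term lies in $\mathcal P^\chi$. It equals $\Delta p$ for a homogeneous $p\in\mathcal P^\chi$ of degree greater than $\nu$. Subtract from $f$ an element of $\mathcal T$ with lowest term $p$, and repeat. The process converges formally.

By (3), $f^h$ gives a sectorwise formal solution of $(L+rV-Er^2)u=0$. The expansion of $\psi$ is another formal solution. The leading part of any formal solution is killed by $L$, so it has the form $r^\nu\Phi$. The only other possibility, a term $\log r$, is excluded by $\psi\in H^1$. Subtracting the corresponding $f^h$ successively shows that the expansion of $\psi$ is a formal power series on each sector.

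The remainder $\psi-T_\mu\psi$ lies in $K_\mu$ near the vertex. Rescale an annulus $\rho<r<4\rho$ to unit size. There the remainder has $H^1$ norm $O(\rho^\mu)$, and it satisfies the equation and edge conditions up to smooth errors $O(\rho^\mu)$.

Along a mirror, the odd and even parts solve a Dirichlet and a Robin problem, so ordinary boundary regularity applies. It shows that the derivatives of order $j$ of the remainder are $O(r^{\mu-j})$ on each sector. Since $\mu$ can be arbitrarily large, $\psi$ is smooth up to the vertex on each sector. The same boundary regularity gives smoothness up to the open edges.

**Step 2: a second conserved quantity.** By Proposition 5, we may take all edge directions to be multiples of $\pi/N$, with $N=4$ or $6$. Put
$$Q=(\partial_1+i\partial_2)^N+(\partial_1-i\partial_2)^N,$$
acting cell by cell. It is invariant under reflection in each edge. Near an edge it is therefore a polynomial in $\Delta$ and the tangential derivative. So $Q\psi$ satisfies the same edge conditions as $\psi$. By Step 1, $Q\psi\in\operatorname{dom}H$. Thus $Q$ preserves each eigenspace.

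**Step 3: $Q$ is symmetric on each eigenspace.** Let $v$ be an eigenfunction, and let $Q^*$ be the adjoint of $Q$ within its eigenspace. For all $u\in U$,
$$\langle Qu,v\rangle-\langle u,Qv\rangle=\langle u,(Q^*-Q)v\rangle .$$

Suppose that $u$ vanishes to order greater than $2N$ at every vertex. Integrating by parts on the cells then leaves only edge terms. These have the form $\int(\partial_nu'\,\overline{v'}-u'\,\partial_n\overline{v'})$, where $u'$ and $v'$ are tangential derivatives of $\Delta^iu$ and $\Delta^jv$. Both $u'$ and $v'$ satisfy the edge conditions. So these terms vanish on walls and cancel across mirrors, and the left side is zero.

Such $u$ form the intersection of $U$ with the kernel of a continuous finite-rank map on $X$, by Lemma 6. They are therefore dense in that kernel. The kernel contains all smooth functions compactly supported in the open cells, so it is dense in $L^2$. Hence $Q^*v=Qv$.

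**Step 4: the form of the eigenfunctions.** Choose an orthonormal basis of joint eigenfunctions of $H$ and $Q$. On each cell they satisfy
$$\Delta\psi=-E\psi,\qquad Q\psi=q\psi.$$
The polynomials $\xi\cdot\xi$ and $Q(\xi)$ generate the invariants of the dihedral group of order $2N$. So the ideal $(\xi\cdot\xi+E,\ Q(\xi)-q)$ has codimension $2N$, and its zero set is one orbit.

The derivatives of $\psi$ on a cell thus span a finite-dimensional space, on which $(\partial_1,\partial_2)$ has joint spectrum in this orbit. Hence $\psi$ is an exponential polynomial with these exponents. If the orbit has $2N$ points, the ideal is radical, and no polynomial factors occur. ∎

**Proof of Theorem C.** Statements 1 and 2 each imply that all junctions are unobstructed, by Propositions 7 and 2. That property implies statement 3, by Proposition 5. It also implies statement 1 and the final assertion, by Proposition 8. Statement 3 implies statement 2, by Proposition 1. ∎
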